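\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Uniform mixing and the inviscid limit]{A short proof of uniform mixing and of the inviscid limit for the one-dimensional stochastic Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

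\begin{abstract}
We consider the cubic complex Ginzburg--Landau equation on an interval, with viscosity $\gamma$, linear damping, and a white-in-time force on finitely many modes. H.~D.~Nguyen proved that, when enough modes are forced, the equation mixes at every polynomial rate uniformly in small $\gamma$, and that its long time statistics approach those of the stochastic Schr\"odinger equation faster than any power of $1/\log|\log\gamma|$. We give a short, self-contained proof of these results. It uses one Lyapunov function, a nonnegative modified energy, one application of Girsanov's theorem, and a scalar recursion that replaces the construction of a coupled process. The argument covers all $\gamma\in[0,1]$ and improves the two rates to $\exp(-ct^{1/7})$ and $\exp(-c|\log\gamma|^{1/7})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a damping constant $\alpha>0$. For a viscosity $\gamma\in[0,1]$, let the complex-valued function $u^\gamma(t)$ solve
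\begin{equation}\label{eqn:CGL}
\d u^\gamma=\big[(\gamma+\i)\triangle u^\gamma+\i|u^\gamma|^2u^\gamma-\alpha u^\gamma\big]\d t+Q\,\d W
\end{equation}
on $[0,1]$ with Dirichlet boundary conditions. The noise $QW$ acts on the first $N$ Fourier modes. For $\gamma>0$ this is a complex Ginzburg--Landau equation, and for $\gamma=0$ it is the damped focusing Schr\"odinger equation. Nguyen \cite{Nguyen} showed that the statistics of the first converge to those of the second as $\gamma\to0$, uniformly in time. The main step there is a mixing estimate whose constants do not degenerate with $\gamma$. Our purpose is to prove all the main theorems of \cite{Nguyen} by a simpler argument.

\subsection{Summary of main results}
We first state the results informally. The precise versions are Theorems \ref{thm:mixing}, \ref{thm:measures} and \ref{thm:horizon}.

\begin{theorem}\label{thm:informal}
Suppose that sufficiently many modes are forced. Then \eqref{eqn:CGL} has a unique invariant probability measure $\nu^\gamma$ for every $\gamma\in[0,1]$. For initial data $x,y\in H^1_0$, suitable Lipschitz observables $f$ and a suitable Wasserstein distance $\W$,
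\begin{gather*}
\big|\E f(u^\gamma(t;x))-\E f(u^\gamma(t;y))\big|\le Ce^{-ct^{1/7}},\\
\W(\nu^\gamma,\nu^0)+\sup_{t\ge0}\big|\E f(u^\gamma(t;x))-\E f(u^0(t;x))\big|\le Ce^{-c|\log\gamma|^{1/7}},
\end{gather*}
where $c,C>0$ do not depend on $t$ or $\gamma$.
\end{theorem}

The corresponding bounds in \cite{Nguyen} are $C_q(1+t)^{-q}$ and $C_q(\log|\log\gamma|)^{-q}$, for every $q\ge2$ and small $\gamma$. We do not claim that the exponent $1/7$ is optimal.

\subsection{Previous related literature}
At fixed $\gamma>0$, exponential mixing for Ginzburg--Landau equations with degenerate noise goes back to \cite{Hairer,Odasso}. The inviscid limit with noise of size $\sqrt\gamma$ was studied in \cite{KS04}. For $\gamma=0$, Debussche and Odasso \cite{DO} proved mixing at every polynomial rate; see also \cite{GuoLiu}. They construct a coupling block by block, distinguish three regimes, and record the last decoupling time in an integer-valued process. An abstract theorem then turns estimates on that process into a rate. The proof in \cite{Nguyen} verifies the hypotheses of this theorem uniformly in $\gamma$, and also uses the mixing result of \cite{DO} for the limiting equation.

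Polynomial mixing has since been obtained in other settings. Nguyen and Seong \cite{NS} treat the whole space under large damping. Nersesyan and Pan \cite{NP} treat the defocusing equation on the line with arbitrary damping, using $H^2$ energies and moments of the last decoupling time. Liu, Lu and Shi \cite{LLS} treat the defocusing equation on the three-dimensional torus with saturating noise, using Malliavin derivatives and a renewal coupling. Exponential mixing is known for certain bounded noises \cite{CXZ}. For white-in-time noise and arbitrary damping it is listed as open in \cite{NP}, and we do not settle it. To our knowledge, only polynomial rates were previously known in that case.

\subsection{Methodology of the proofs}
The proof simplifies \cite{DO,Nguyen} in four places.

First, a single Lyapunov function $U$ provides every a priori bound. It is the cube root of one plus the modified Hamiltonian of \cite{DO}. The viscous term has a good sign for all $\gamma$, and the cube root has exponential moments.

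Second, we measure the difference $v=u_2-u_1$ of two trajectories by
\[
J=\|v\|_{H^1}^2+2\|\Im(\bar u_1u_2)\|_{L^2}^2+N\|P_Nv\|_{H^1}^2,
\]
where $P_N$ projects on the forced modes. Correcting the $H^1$ energy of a difference by terms quadratic in $v$ is an idea of Ghidaglia \cite{Ghidaglia}, brought to the stochastic equation in \cite{DO}. For the focusing sign, the correction in \cite{DO,Nguyen} is not positive and has to be compensated by a term weighted by the Hamiltonians. A nonnegative functional for the defocusing sign appears in \cite{NP}, where its evolution is estimated through $H^2$ norms. Our $J$ is a sum of squares, and its evolution is computed in a few lines using $H^1$ bounds only. As in \cite{KS12,NP}, $u_2$ is steered by a feedback on the low modes. We remove the feedback by Girsanov's theorem and Pinsker's inequality, as in \cite{BKS}.

Third, we never construct a coupled process. We show that the oscillation $\omega(t)$ of $P_tf$ on $\{U\le R\}$ satisfies
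\[
\omega(t+2T)\le(1-\varepsilon/2)\,\omega(t)+Ce^{-cR},\qquad T=4R^6/\alpha,
\]
with $\varepsilon>0$ independent of $R$. All bad events are absorbed in the additive error, and $R$ is chosen at the end as a function of $t$. This is a quantitative version of the principle that equicontinuity and one accessible point imply uniqueness and convergence; compare \cite{HM,KPS}.

Fourth, the finite time inviscid limit is a direct Gronwall estimate, with no truncated equations. We pass to infinite time by the known triangle inequality argument of \cite{HM,FGR,GM}.

Section \ref{sec:results} contains the setting and the precise statements. The a priori estimates are in Section \ref{sec:moment}, mixing is proved in Section \ref{sec:mixing}, and the inviscid limit in Section \ref{sec:inviscid}. Appendix \ref{sec:appendix} recalls well-posedness. No estimate or mixing theorem from the papers above is used.

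\section{Assumptions and main results}\label{sec:results}

\subsection{Functional settings and assumptions}\label{sec:setting}
We regard $H=L^2((0,1);\mathbb C)$ as a real Hilbert space, with $\la u,v\ra=\Re\int u\bar v$ and norm $\|\cdot\|$. A prime denotes the spatial derivative, and the letters $x,y$ denote initial data. The Dirichlet operator $A=-\triangle$ has eigenfunctions $e_k=\sqrt2\sin(k\pi\,\cdot)$ and eigenvalues $\alpha_k=(k\pi)^2$. Let $H^k$ be the domain of $A^{k/2}$, with inner product $\la\cdot,\cdot\ra_k$ and norm $\|u\|_k=\|A^{k/2}u\|$. Thus $H^1=H^1_0$ and $\|u\|_1=\|u'\|\ge\|u\|$. Integrating $(|u|^2)'$ from both endpoints gives
\begin{equation}\label{ineq:Agmon}
\|u\|_\infty^2\le\|u\|\,\|u\|_1 .
\end{equation}
Let $P_N$ be the orthogonal projection on the complex span of $e_1,\dots,e_N$. Let $W$ be a standard Brownian motion in the $2N$-dimensional real space $P_NH$.

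\begin{assumption}\label{cond:Q}
The complex-linear operator $Q$ satisfies $Qe_k=\lambda_ke_k$, with $\lambda_k>0$ for $k\le N$ and $\lambda_k=0$ for $k>N$. Moreover, $\sum_k\alpha_k\lambda_k^2\le C_Q$ for a constant $C_Q$ that does not depend on $N$.
\end{assumption}

This follows from the assumption in \cite{Nguyen}, which has $\alpha_k^{3/2}$ in place of $\alpha_k$. We write \eqref{eqn:CGL} as
\begin{equation}\label{eqn:main}
\d u=b(u)\,\d t+Q\,\d W,\qquad b(u)=-(\gamma+\i)Au+\i F(u)-\alpha u,\qquad F(u)=|u|^2u .
\end{equation}
For $x\in H^1$ there is a unique global solution $u^\gamma(t;x)$, continuous in $H^1$. It is a measurable function of the noise path and depends continuously on $x$. If $x\in H^3$, it stays in $H^3$ and solves \eqref{eqn:main} strongly in $H^1$, so It\^o's formula applies directly. See Appendix \ref{sec:appendix}.

As in \cite{Nguyen}, we take for granted the classical fact that for $\gamma>0$ the equation is also well posed for $x\in H$, with paths in $C([0,T];H)\cap L^2(0,T;H^1)$. This is needed only for the assertion of uniqueness on $H$. We write $P_t^\gamma$ for the Markov semigroup, acting on functions and on measures, and omit $\gamma$ when it is fixed.

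Our Lyapunov function is
\begin{equation}\label{form:U}
U=(1+V)^{1/3},\qquad V(u)=\|u\|_1^2-\tfrac12\|u\|_{L^4}^4+\|u\|^6 .
\end{equation}
By \eqref{ineq:Agmon},
\begin{equation}\label{ineq:L4}
\|u\|_{L^4}^4\le\|u\|^3\|u\|_1\le\tfrac12\big(\|u\|_1^2+\|u\|^6\big),
\end{equation}
and therefore
\begin{equation}\label{ineq:V}
\tfrac34\big(\|u\|_1^2+\|u\|^6\big)\le V(u)\le\|u\|_1^2+\|u\|^6 .
\end{equation}
In particular $U\ge1$, $\|u\|_1^2\le2U(u)^3$ and $\|u\|^2\le2U(u)$.

\subsection{Uniform mixing}
For a symmetric function $d$ that is positive off the diagonal, set
\[
[f]_d=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)},\qquad \W_d(\mu_1,\mu_2)=\inf\E\,d(X,Y),
\]
where the infimum runs over all couplings $(X,Y)$ of $\mu_1$ and $\mu_2$. We use the metrics $d_0(x,y)=\|x-y\|\wedge1$ on $H$ and $d_1(x,y)=\|x-y\|_1\wedge1$ on $H^1$.

\begin{theorem}\label{thm:mixing}
There are $N_1\ge1$ and $\theta>0$, depending only on $\alpha$ and $C_Q$, such that the following holds under Assumption \ref{cond:Q} with $N\ge N_1$.

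\textup{1.} For every $\gamma\in[0,1]$, the semigroup $P^\gamma_t$ has a unique invariant probability measure $\nu^\gamma$ on $H^1$, and $\int e^{\theta U}\d\nu^\gamma\le e^2$. If $\gamma>0$, it is also the only invariant probability measure on $H$.

\textup{2.} There are $c,C>0$, depending only on $\alpha$ and $Q$, such that for all $\gamma\in[0,1]$, $t\ge0$, $x,y\in H^1$ and $f:H^1\to\mathbb R$ with $[f]_{d_1}<\infty$,
\begin{equation}\label{ineq:mixing}
|P^\gamma_tf(x)-P^\gamma_tf(y)|\le C[f]_{d_1}\big(U(x)+U(y)\big)e^{-ct^{1/7}} .
\end{equation}
\end{theorem}

\subsection{Inviscid limit $\gamma\to0$}
Following \cite{Nguyen}, for $\xi>0$ let
\[
d_0^\xi(x,y)=\Big(d_0(x,y)\big(1+e^{\xi\|x\|^2}+e^{\xi\|y\|^2}\big)\Big)^{1/2}.
\]

\begin{theorem}\label{thm:measures}
Under the hypotheses of Theorem \ref{thm:mixing}, there are $c,C>0$ such that for all $\xi\in(0,\theta/2]$ and $\gamma\in(0,1]$,
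\[
\W_{d_0^\xi}(\nu^\gamma,\nu^0)\le Ce^{-c|\log\gamma|^{1/7}} .
\]
\end{theorem}

\begin{theorem}\label{thm:horizon}
Under the same hypotheses, there is $c>0$, and for every $\rho>0$ a constant $C_\rho$, such that for all $\xi\in(0,\theta/2]$, $\gamma\in(0,1]$, $\|x\|_1\le\rho$ and $f:H\to\mathbb R$ with $[f]_{d_0^\xi}<\infty$,
\[
\sup_{t\ge0}\big|\E f(u^\gamma(t;x))-\E f(u^0(t;x))\big|\le C_\rho[f]_{d_0^\xi}\,e^{-c|\log\gamma|^{1/7}} .
\]
\end{theorem}

\begin{remark}
These statements contain the three main theorems of \cite{Nguyen} (Theorems 1.1--1.3 there, with their precise forms in Section 2). The weight in the mixing estimate of \cite{Nguyen} is $1+\Phi$, where $\Phi(u)\ge\frac34\|u\|_1^2+\frac\kappa2\|u\|^6$ for some $\kappa>0$. Hence $U\le C(1+\Phi)$ by \eqref{ineq:V}. The initial datum in Theorem \ref{thm:horizon} may depend on $\gamma$.
\end{remark}

\section{A priori moment estimates}\label{sec:moment}

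From now on, $c$ and $C$ are positive constants that may change from line to line and depend only on $\alpha$ and $Q$. We write $\lesssim$ when the constant depends only on $\alpha$ and $C_Q$, and so not on $N$. No constant depends on $\gamma$.

The notation $\d X\le g\,\d t+\d M$ means that $X-\int g\,\d t-M$ is nonincreasing for a continuous local martingale $M$. We use repeatedly that a continuous nonnegative local supermartingale $S$ with deterministic $S(0)$ satisfies $\E S(t)\le S(0)$ and $\P(\sup S\ge\lambda)\le S(0)/\lambda$.

\begin{lemma}\label{lem:drift}
For $u\in H^3$ and $h\in H^1$,
\begin{equation}\label{ineq:DV}
DV(u)b(u)\le-\alpha V(u),\qquad |DV(u)h|\lesssim U(u)^{5/2}\|h\|_1 .
\end{equation}
There is $K=K(\alpha,C_Q)$ such that, for $x\in H^3$, the process $U=U(u(t;x))$ satisfies
\begin{align}
\d U&\le\big(-\tfrac\alpha3U+K\big)\d t+\d M_1,&\d\la M_1\ra&\le KU\,\d t,\label{ineq:dU}\\
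\d U^6&\le\big(-\tfrac{3\alpha}2U^6+K\big)\d t+\d M_6,&\d\la M_6\ra&\le KU^{11}\d t.\label{ineq:dU6}
\end{align}
\end{lemma}

\begin{proof}
We have $DV(u)h=2\la Au-F(u)+3\|u\|^4u,h\ra$, which vanishes for $h=-\i(Au-F(u))$. Hence
\[
DV(u)b(u)=-2\gamma\big(\|Au\|^2-\la F(u),Au\ra+3\|u\|^4\|u\|_1^2\big)-2\alpha\big(\|u\|_1^2-\|u\|_{L^4}^4+3\|u\|^6\big).
\]
By \eqref{ineq:Agmon}, $\|F(u)\|\le\|u\|^2\|u\|_1$, so the first bracket is nonnegative. The second is at least $V/2$ by \eqref{ineq:L4} and \eqref{ineq:V}. Each of $\|u\|_1$, $\|F(u)\|$ and $\|u\|^5$ is $\lesssim U^{5/2}$. This proves \eqref{ineq:DV}.

Since $\|\cdot\|_{L^4}^4$ is convex,
\[
D^2V(u)(h,h)\le2\|h\|_1^2+30\|u\|^4\|h\|^2\lesssim U^2\|h\|_1^2 .
\]
It\^o's formula for $U^3=1+V$ and Assumption \ref{cond:Q} now give
\[
\d U^3\le(-\alpha U^3+K'U^2)\,\d t+\d M,\qquad\d\la M\ra\le K'U^5\d t,
\]
with $K'\lesssim1$. Apply It\^o's formula to the power $s/3$ of this process, for $s=1$ and $s=6$. With some $K''\lesssim1$, the drift of $U^s$ is at most $-\frac{s\alpha}3U^s+K''U^{s-1}$, and its quadratic variation has density at most $K''U^{2s-1}$. This is \eqref{ineq:dU}, and \eqref{ineq:dU6} follows by Young's inequality.
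\end{proof}

We fix $\theta=\alpha/(3K)$. For $R\ge1$, we set $B_R=\{x\in H^3:U(x)\le R\}$.

\begin{lemma}\label{lem:moment}
\textup{1.} For $x\in H^1$, $t\ge0$ and $R\ge1$,
\begin{gather}
\E\,e^{\theta U(u(t;x))}\le\exp\big(2+\theta e^{-\alpha t/6}U(x)\big),\label{ineq:exp}\\
\P\big(U(u(t;x))>R\big)\le e^{2+\theta-\theta R}+e^{-\alpha t/6}U(x).\label{ineq:tail}
\end{gather}

\textup{2.} Let $R\ge1$, $x\in B_R$ and $L(t)=64R^6+6Kt$. Then the stopping time
\[
\sigma=\inf\Big\{t\ge0:\ U(u(t;x))^6+\alpha\int_0^tU(u(s;x))^6\d s\ge L(t)\Big\}
\]
satisfies $\P(\sigma<\infty)\le e^{-\theta R}$.
\end{lemma}

\begin{proof}
1. By Fatou's lemma we may assume $x\in H^3$. Put $\varphi(s)=\theta e^{-\alpha(t-s)/6}$ for $s\le t$. By \eqref{ineq:dU},
\[
\d(\varphi U)\le\varphi\big(-\tfrac\alpha6U+K\big)\d s+\varphi\,\d M_1,\qquad\tfrac12\varphi^2\d\la M_1\ra\le\tfrac\alpha6\varphi U\,\d s .
\]
So $\exp(\varphi U-K\int_0^s\varphi)$ is a local supermartingale. As $K\int_0^t\varphi\le2$, we obtain \eqref{ineq:exp}. If $e^{-\alpha t/6}U(x)\le1$, then \eqref{ineq:tail} follows by Markov's inequality. Otherwise it is trivial.

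2. Let $Y=U^6+\alpha\int_0^tU^6\d s$ and $Z=\theta(YL^{-5/6}-L^{1/6})$. By \eqref{ineq:dU6},
\[
\d Z=\theta L^{-5/6}\big(\d Y-K\,\d t-5KYL^{-1}\d t\big)\le\theta L^{-5/6}\big(-\tfrac\alpha2U^6\d t+\d M_6\big).
\]
Up to time $\sigma$ we have $U^5\le L^{5/6}$, so
\[
\tfrac12\d\la Z\ra\le\tfrac12\theta^2KL^{-5/3}U^{11}\d t\le\tfrac\alpha6\theta L^{-5/6}U^6\d t .
\]
Thus $e^{Z(t\wedge\sigma)}$ is a local supermartingale. It starts from $e^{Z(0)}\le e^{-63\theta R/32}\le e^{-\theta R}$, and it equals $1$ at time $\sigma$ if $\sigma<\infty$.
\end{proof}

The last estimate of this section is of Foias--Prodi type. Given $x,y\in H^3$, let $u_1=u(\cdot\,;x)$, and let $u_2$ be the maximal solution in $H^3$ of
\begin{equation}\label{eqn:aux}
\d u_2=\big[b(u_2)-P_NG\big]\d t+Q\,\d W,\qquad u_2(0)=y,\qquad G=\i\big(F(u_2)-F(u_1)\big).
\end{equation}
Set
\[
v=u_2-u_1,\qquad p=\Im(\bar u_1u_2),\qquad J=\|v\|_1^2+2\|p\|^2+N\|P_Nv\|_1^2 .
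\]

\begin{lemma}\label{lem:FP}
There is $K_1=K_1(\alpha,C_Q)$ such that, as long as $\|v\|_1\le1$,
\begin{equation}\label{ineq:FP}
\d J\le\big(-2\alpha+K_1N^{-1/2}U(u_1)^6\big)J\,\d t+\d M,\qquad\|G\|^2\le K_1U(u_1)^6\|v\|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=(u_1+u_2)/2$, and let $a$ be the real function $|u_1|^2+|u_2|^2+\Re(\bar u_1u_2)$. Expanding both sides, one checks that
\[
p=\Im(\bar u_1v)=\Im(\bar mv),\qquad G=\i av+2pm .
\]
The difference $v$ solves
\[
\partial_tv=(\gamma+\i)v''-\alpha v+G-P_NG .
\]
In particular $P_Nv$ solves the linear equation, and
\begin{equation}\label{ineq:low}
\tfrac{\d}{\d t}\|P_Nv\|_1^2\le-2\alpha\|P_Nv\|_1^2 .
\end{equation}
Since $G'=\i av'+2p'm+\i a'v+2pm'$ and $\la v',\i av'\ra=0$,
\begin{equation}\label{ineq:dv}
\begin{gathered}
\tfrac{\d}{\d t}\|v\|_1^2\le-2\alpha\|v\|_1^2+4\int p'\Re(\bar mv')+E_1,\\
E_1=2\la v',\i a'v+2pm'\ra-2\la P_Nv,G\ra_1 .
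\end{gathered}
\end{equation}

Next we differentiate $p$. There is no It\^o correction, because $v$ is differentiable in time. We use $p=\Im(\bar mv)$ for the linear terms and the noise, and $p=\Im(\bar u_1u_2)$ for the nonlinear terms. This gives
\[
\d p=\Big[\gamma p''-2\gamma\Im(\bar m'v')+\big(\Re(\bar mv'-\bar m'v)\big)'-2\alpha p+r\Big]\d t+\Im\big(v\,\overline{Q\,\d W}\big),
\]
where $r=(|u_2|^2-|u_1|^2)\Re(\bar u_1u_2)-\Im(\bar u_1P_NG)$. As $p$ vanishes at the endpoints, It\^o's formula and an integration by parts yield
\begin{equation}\label{ineq:dp}
\begin{gathered}
\d\big(2\|p\|^2\big)\le\Big[-8\alpha\|p\|^2-4\int p'\Re(\bar mv')+E_2\Big]\d t+\d M,\\
E_2=4\int p'\Re(\bar m'v)-8\gamma\int p\,\Im(\bar m'v')+4\int pr+2\sum_k\lambda_k^2\|e_kv\|^2 .
\end{gathered}
\end{equation}
The terms $\pm4\int p'\Re(\bar mv')$ cancel when we add \eqref{ineq:dv} and \eqref{ineq:dp}. Together with \eqref{ineq:low}, this gives
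\[
\d J\le(-2\alpha J+E_1+E_2)\,\d t+\d M .
\]

Let $\Lambda=1+\|u_1\|_1+\|u_2\|_1$. Since $\|\cdot\|_\infty\le\|\cdot\|_1$,
\begin{gather*}
\|a\|_\infty+\|a'\|\lesssim\Lambda^2,\qquad\|p\|_\infty\lesssim\Lambda\|v\|_\infty,\qquad\|p'\|\lesssim\Lambda\|v\|_1,\\
\|G\|_1\lesssim\Lambda^2\|v\|_1,\qquad\|r\|\lesssim\Lambda^3\|v\|_1 .
\end{gather*}
Estimating term by term, we obtain
\[
|E_1|+|E_2|\lesssim\Lambda^4\|v\|_1\big(\|v\|_\infty+\|P_Nv\|_1\big).
\]
By \eqref{ineq:Agmon} applied to $v-P_Nv$, we have $\|v\|_\infty\le\|P_Nv\|_1+N^{-1/2}\|v\|_1$. So the last bracket is at most $3N^{-1/2}J^{1/2}$, and $|E_1|+|E_2|\lesssim N^{-1/2}\Lambda^4J$. Finally, $\Lambda^4\lesssim U(u_1)^6$ when $\|v\|_1\le1$. Both claims follow.
\end{proof}

\section{Uniform mixing of \eqref{eqn:main}}\label{sec:mixing}

We choose $N_1$ so large that
\begin{equation}\label{cond:N}
64K_1N_1^{-1/2}\le\alpha,\qquad 6KK_1N_1^{-1/2}\le\alpha^2,
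\end{equation}
and assume $N\ge N_1$ from now on. We also set $\delta_R=e^{-2R^6}$.

\subsection{Proof of Theorem \ref{thm:mixing}}
We need two auxiliary results, which are proved in Section \ref{sec:aux}. The first says that nearby initial data can be coupled at any later time.

\begin{proposition}\label{prop:local}
Let $R\ge1$, $x\in B_R$ and $y\in H^3$, with $\|x-y\|_1\le\delta_R$. For every $t\ge0$ there is a coupling $(X,Y)$ of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ such that
\[
\P\big(\|X-Y\|_1>e^{-R-\alpha t/2}\big)\le Ce^{-cR}.
\]
\end{proposition}

The second is the usual accessibility of the origin.

\begin{lemma}\label{lem:access}
For every $r>0$ there are $t_0,\varepsilon>0$, independent of $\gamma$, such that for all $R\ge1$, $x,y\in B_R$ and $T\ge t_0+\frac6\alpha\log(8R)$,
\[
\P\big(\|u(T;x)\|_1\le r,\ \|u(T;y)\|_1\le r\big)\ge\varepsilon .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
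We begin with part 2. After scaling $f$ and adding a constant, we may assume that $[f]_{d_1}\le1$ and $0\le f\le1$.

Fix $R_0\ge2$ for which the bound in Proposition \ref{prop:local} is at most $1/2$, and let
\[
\mathcal O=\{x\in H^3:\|x\|_1\le\delta_{R_0}/2\}\subset B_{R_0}.
\]
Take $t_0$ and $\varepsilon$ from Lemma \ref{lem:access} with $r=\delta_{R_0}/2$. Let $R\ge R_0$ be large enough that $T=4R^6/\alpha$ is admissible in that lemma. Define
\[
D_s(x,y)=|P_sf(x)-P_sf(y)|,\qquad\omega(t)=\sup\{D_s(x,y):s\ge t,\ x,y\in B_R\}.
\]
Suppose that $x,y\in B_R$, and that $(X,Y)$ is any coupling of $P_T(x,\cdot)$ and $P_T(y,\cdot)$. The semigroup property and \eqref{ineq:tail} give
\begin{equation}\label{ineq:Markov}
D_{s+T}(x,y)\le\E D_s(X,Y)\le\E\big[D_s(X,Y)\mathbf 1\{X,Y\in B_R\}\big]+Ce^{-cR}.
\end{equation}
We now fix $s\ge t\ge0$ and consider three classes of pairs.

\emph{Step 1: $x,y\in B_R$ and $\|x-y\|_1\le\delta_R$.} Proposition \ref{prop:local} at time $s$ gives
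\[
D_s(x,y)\le Ce^{-cR}.
\]

\emph{Step 2: $x,y\in\mathcal O$.} Apply Proposition \ref{prop:local} at time $T$, with $R_0$ in place of $R$. With probability at least $1/2$ we have $\|X-Y\|_1\le e^{-\alpha T/2}=\delta_R$. In \eqref{ineq:Markov}, use Step 1 on this event and the bound $\omega(t)$ on its complement. Then
\[
D_{s+T}(x,y)\le\tfrac12\omega(t)+Ce^{-cR}.
\]

\emph{Step 3: $x,y\in B_R$.} Take $X=u(T;x)$ and $Y=u(T;y)$. By Lemma \ref{lem:access}, both lie in $\mathcal O$ with probability at least $\varepsilon$. Apply \eqref{ineq:Markov} with $s+T$ in place of $s$. Use Step 2 on this event and the bound $\omega(t)$ on its complement. Taking the supremum over $s,x,y$, we find
\begin{equation}\label{ineq:recursion}
\omega(t+2T)\le(1-\varepsilon/2)\,\omega(t)+Ce^{-cR}.
\end{equation}

We iterate \eqref{ineq:recursion} $\lceil R\rceil$ times, starting from $\omega(0)\le1$. Since $\varepsilon$ does not depend on $R$, $\omega$ is nonincreasing, and $2\lceil R\rceil T\le16R^7/\alpha$, we obtain
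\[
\omega(16R^7/\alpha)\le Ce^{-cR}.
\]
Given a large $t$, choose $R=(\alpha t/32)^{1/7}$. For any $x,y\in H^3$, \eqref{ineq:tail} gives
\[
D_t(x,y)\le\E D_{t/2}\big(u(t/2;x),u(t/2;y)\big)\le\omega(t/2)+Ce^{-\theta R}+e^{-\alpha t/12}\big(U(x)+U(y)\big).
\]
This proves \eqref{ineq:mixing} for large $t$. For bounded $t$ it is trivial, because $U\ge1$. Both sides of \eqref{ineq:mixing} are continuous on $H^1\times H^1$, so it extends to $x,y\in H^1$.

We turn to part 1. For a bounded metric $d$ on a complete separable space, $\W_d$ is a complete metric for weak convergence, and $\W_d(\mu_1,\mu_2)=\sup_{[f]_d\le1}\int f\,\d(\mu_1-\mu_2)$; see \cite[Theorems 5.10, 6.9 and 6.18]{Villani}. Integrating \eqref{ineq:mixing} against $\mu_1\otimes\mu_2$ therefore gives
\begin{equation}\label{ineq:mixing:W}
\W_{d_1}(P_t\mu_1,P_t\mu_2)\le Ce^{-ct^{1/7}}\int U\,\d(\mu_1+\mu_2).
\end{equation}
Take $\mu_2=P_s(0,\cdot)$, and let $\mu_1$ be the point mass at $0$. By \eqref{ineq:exp}, $P_t(0,\cdot)$ is Cauchy as $t\to\infty$. Its limit $\nu^\gamma$ is invariant by the Feller property, and $\int e^{\theta U}\d\nu^\gamma\le e^2$ by \eqref{ineq:exp} and lower semicontinuity.

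By \eqref{ineq:mixing}, $P_tf(x)\to\int f\,\d\nu^\gamma$ for every $x\in H^1$ and every $d_1$-Lipschitz $f$. Dominated convergence then shows that $\nu^\gamma$ is the only invariant probability measure on $H^1$. Finally, let $\gamma>0$ and let $\nu$ be invariant on $H$. Solutions lie in $H^1$ at almost every time, so
\[
\nu(H^1)=\int_H\int_0^1P_t(x,H^1)\,\d t\,\nu(\d x)=1 .
\]
Hence $\nu=\nu^\gamma$.
\end{proof}

\subsection{Proof of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $u_1,u_2,v,J$ be as in Lemma \ref{lem:FP}, and let $\sigma$ be as in Lemma \ref{lem:moment}. Put
\[
\tau=\sigma\wedge\inf\{s\ge0:\|v(s)\|_1\ge e^{-R-\alpha s/2}\}.
\]
Up to time $\tau$ we have $\|v\|_1\le1$. So $u_2$ does not blow up, and \eqref{ineq:FP} holds. Therefore
\[
S(s)=J(s)\exp\Big(2\alpha s-K_1N^{-1/2}\int_0^sU(u_1)^6\Big),
\]
stopped at $\tau$, is a nonnegative local supermartingale. It starts from
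\[
J(0)\le(1+N+2\|x\|^2)\,\delta_R^2\le CRe^{-4R^6}.
\]
For $s\le\sigma$, the choice \eqref{cond:N} gives
\[
K_1N^{-1/2}\int_0^sU(u_1)^6\le K_1N^{-1/2}L(s)/\alpha\le R^6+\alpha s .
\]
On $\{\tau<\sigma\}$ we have $J(\tau)\ge e^{-2R-\alpha\tau}$, and hence $S(\tau)\ge e^{-2R-R^6}\ge e^{-3R^6}$. It follows that
\begin{equation}\label{ineq:tau}
\P(\tau<\infty)\le\P(\sigma<\infty)+\P(\tau<\sigma)\le e^{-\theta R}+CRe^{-R^6}.
\end{equation}

It remains to remove the feedback. Let $h(s)=-Q^{-1}P_NG(s)\mathbf 1\{s<\tau\}$, where $Q$ is inverted on $P_NH$. By the second bound in \eqref{ineq:FP} and the definition of $\tau$,
\[
\int_0^\infty\|h\|^2\d s\le C\int_0^\infty L(s)e^{-2R-\alpha s}\d s\le CR^6e^{-2R}\qquad\text{almost surely}.
\]
By Girsanov's theorem, $\widehat W=W+\int_0^\cdot h\,\d s$ is a Brownian motion on $[0,t]$ under an equivalent measure $\widehat\P$. Moreover, $\E\log(\d\P/\d\widehat\P)=\frac12\E\int_0^t\|h\|^2\d s$. Pinsker's inequality gives
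\[
\sup_\Gamma|\P(\Gamma)-\widehat\P(\Gamma)|\le\Big(\tfrac12\E\log\frac{\d\P}{\d\widehat\P}\Big)^{1/2}\le CR^3e^{-R}.
\]

Let $\hat u$ solve \eqref{eqn:main} from $y$ with noise $\widehat W$. By pathwise uniqueness, $\hat u=u_2$ on $[0,t\wedge\tau]$. Under $\widehat\P$, the law of $\hat u(t)$ is $P_t(y,\cdot)$. So its law under $\P$ is within $CR^3e^{-R}$ of $P_t(y,\cdot)$ in total variation. By maximal coupling and the gluing lemma \cite[Chapter 1]{Villani}, an extension of the probability space carries a random variable $Y$ with law $P_t(y,\cdot)$ such that $\P(Y\ne\hat u(t))\le CR^3e^{-R}$.

Take $X=u_1(t)$. On $\{\tau=\infty,\ Y=\hat u(t)\}$ we have $\|X-Y\|_1\le e^{-R-\alpha t/2}$. The claim now follows from \eqref{ineq:tau}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:access}]
Fix $R_1\ge1$ with $e^{2+\theta-\theta R_1}\le1/8$. Let $t_0>0$ and $\eta\in(0,1)$, to be chosen in terms of $R_1$ and $r$, and put $t_1=T-t_0$. By \eqref{ineq:tail}, both solutions are in $B_{R_1}$ at time $t_1$ with probability at least $1/2$. Let $z(s)=Q(W(t_1+s)-W(t_1))$. The event $\{\sup_{s\le t_0}\|z(s)\|_3\le\eta\}$ is independent of the past at time $t_1$. Its probability is a positive number $2\varepsilon$ that depends only on $t_0$, $\eta$ and $Q$. We work on the intersection of these two events.

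For either solution, $w(s)=u(t_1+s)-z(s)$ solves $\partial_sw=b(w+z)$, and
\[
\|b(w+z)-b(w)\|_1\le C\eta(1+\|w\|_1^2).
\]
By \eqref{ineq:DV}, as long as $V(w)\le R_1^3$,
\[
\tfrac{\d}{\d s}V(w)\le-\alpha V(w)+C_1\eta,
\]
where $C_1$ depends only on $\alpha$, $Q$ and $R_1$. Initially $V(w)\le R_1^3-1$. If $C_1\eta<\alpha$, the bound $V(w)<R_1^3$ therefore persists on $[0,t_0]$, and
\[
V(w(t_0))\le e^{-\alpha t_0}R_1^3+C_1\eta/\alpha .
\]
Taking $t_0$ large and $\eta$ small, we obtain $\|u(T)\|_1\le(2V(w(t_0)))^{1/2}+\eta\le r$.
\end{proof}

\section{Inviscid limit as $\gamma\to0$}\label{sec:inviscid}

\subsection{Proof of Theorem \ref{thm:measures}}
We first compare the two equations on a finite time interval.

\begin{proposition}\label{prop:finite}
There is $C_*>0$ such that for all $\gamma\in(0,1]$, $x\in H^1$, $T\ge1$ and $t\in[0,T]$,
\begin{equation}\label{ineq:finite}
\E\,d_0\big(u^\gamma(t;x),u^0(t;x)\big)\le\gamma^{1/2}e^{C_*T}+2e^{\theta U(x)-\theta T^{1/6}} .
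\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $x\in H^3$. We may also assume $U(x)\le R:=T^{1/6}$, since otherwise the right-hand side exceeds $1$. The difference $w=u^\gamma-u^0$ solves
\[
\partial_tw=\i w''+\gamma(u^\gamma)''-\alpha w+\i\big(F(u^\gamma)-F(u^0)\big),\qquad w(0)=0 .
\]
Hence
\begin{align*}
\tfrac{\d}{\d t}\|w\|^2&\le2\gamma\|u^\gamma\|_1\|w\|_1+4\big(\|u^\gamma\|_\infty^2+\|u^0\|_\infty^2\big)\|w\|^2\\
&\le C\big(U(u^\gamma)^6+U(u^0)^6\big)\big(\gamma+\|w\|^2\big).
\end{align*}
Apply Lemma \ref{lem:moment}, part 2, to both solutions. Outside an event of probability at most $2e^{-\theta R}$,
\[
\int_0^T\big(U(u^\gamma)^6+U(u^0)^6\big)\d s\le2L(T)/\alpha\le CT .
\]
On this good event, Gronwall's inequality gives $\|w(t)\|^2\le\gamma e^{CT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Let $\mu_1,\mu_2$ be probability measures on $H^1$ with $\int e^{\theta U}\d\mu_j\le M$. As $\xi\|u\|^2\le\theta U(u)$, the Cauchy--Schwarz inequality gives
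\begin{equation}\label{ineq:CS}
\W_{d_0^\xi}(\mu_1,\mu_2)^2\le(1+2M)\,\W_{d_0}(\mu_1,\mu_2).
\end{equation}
It therefore suffices to estimate $\W_{d_0}$. Set $T=|\log\gamma|/(4C_*)$. Since $\W_{d_0}\le1$, we need only consider those $\gamma$ for which $T\ge1$.

We use the triangle inequality, then \eqref{ineq:finite} integrated against $\mu_1$, and \eqref{ineq:mixing:W} for $P^0_T$ together with $d_0\le d_1$. This yields
\begin{equation}\label{ineq:transfer}
\begin{aligned}
\W_{d_0}(P^\gamma_T\mu_1,P^0_T\mu_2)&\le\W_{d_0}(P^\gamma_T\mu_1,P^0_T\mu_1)+\W_{d_0}(P^0_T\mu_1,P^0_T\mu_2)\\
&\le\gamma^{1/4}+2Me^{-\theta T^{1/6}}+CMe^{-cT^{1/7}}\\
&\le CMe^{-c|\log\gamma|^{1/7}} .
\end{aligned}
\end{equation}
Take $\mu_1=\nu^\gamma$, $\mu_2=\nu^0$ and $M=e^2$. By invariance, the left-hand side is $\W_{d_0}(\nu^\gamma,\nu^0)$, and \eqref{ineq:CS} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:horizon}}

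\begin{proof}
Let $M=e^{2+\theta U(x)}$, which is bounded in terms of $\rho$. By \eqref{ineq:exp}, $M$ bounds the integral of $e^{\theta U}$ against $P^\gamma_s(x,\cdot)$ and $P^0_s(x,\cdot)$ for all $s\ge0$. With $T\ge1$ as above, we claim that
\[
\W_{d_0}\big(P^\gamma_t(x,\cdot),P^0_t(x,\cdot)\big)\le CMe^{-c|\log\gamma|^{1/7}},\qquad t\ge0 .
\]
For $t\le T$ this follows from \eqref{ineq:finite}. For $t>T$ it is \eqref{ineq:transfer} with $\mu_1=P^\gamma_{t-T}(x,\cdot)$ and $\mu_2=P^0_{t-T}(x,\cdot)$. When $T<1$ the same bound is trivial.

By \eqref{ineq:CS}, the bound holds for $\W_{d_0^\xi}$ as well, with $c/2$ in place of $c$. Finally, every coupling $(X,Y)$ of the two laws satisfies $|\E f(X)-\E f(Y)|\le[f]_{d_0^\xi}\E\,d_0^\xi(X,Y)$. Taking the infimum over couplings proves the theorem.
\end{proof}

\appendix

\section{Well-posedness}\label{sec:appendix}

For completeness, we recall the standard argument behind the facts stated in Section \ref{sec:setting}. Odd extension identifies $H^k$ with the odd $2$-periodic functions of Sobolev class $k$. Hence $F$ is Lipschitz on bounded subsets of $H^1$ and of $H^3$, and $\|F(u)\|_3\le C\|u\|_1^2\|u\|_3$. The operators $e^{-((\gamma+\i)A+\alpha)t}$ form a strongly continuous contraction semigroup on each $H^k$.

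For a continuous path $z=QW$ in $P_NH$, the contraction principle solves $\partial_tw=b(w+z)$, $w(0)=x$, uniquely in mild form on a maximal interval, and $u=w+z$. The solution depends continuously on $(x,z)$ on compact subintervals, and it continues as long as its $H^1$ norm is bounded. If $x\in H^3$, the bound on $\|F(u)\|_3$ and Gronwall's inequality keep it in $H^3$ on the same interval. Then $w$ is continuously differentiable with values in $H^1$. The same reasoning applies to \eqref{eqn:aux}, whose nonlinear term is $\i(I-P_N)F(u_2)+\i P_NF(u_1)$.

For $x\in H^3$, the proof of Lemma \ref{lem:moment}, part 2, uses the solution only up to time $\sigma$, which precedes any blow-up. So blow-up has probability at most $e^{-\theta R}$ for every large $R$, and hence probability zero. For $x\in H^1$, take $x_n\in H^3$ converging to $x$ in $H^1$. On the event that $u(\cdot\,;x)$ blows up before time $T$, continuous dependence gives $\sup_{[0,T]}U(u(\cdot\,;x_n))\to\infty$. By Fatou's lemma and Lemma \ref{lem:moment}, part 2, this event also has probability at most $e^{-\theta R}$ for every large $R$. Thus all solutions are global. The Markov property follows from uniqueness, and the Feller property from continuous dependence.

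\end{document}
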